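\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calM}{\mathcal M}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frz}{\mathfrak z}
\newcommand{\Stilde}{\widetilde{S}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Torelli for principal bundles]{A short proof of the
Torelli theorem for moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Hoffmann showed that a compact Riemann surface $X$ of genus
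$\geq 3$ is determined by any component of its moduli space of semistable
principal $G$--bundles, for any nonabelian reductive group $G$.
We give a short proof that treats all groups and all components at once.
It rests on a single hypersurface in the Hitchin base, which is dominated by
the product of $X$ with an affine space.
\end{abstract}

\maketitle

\section*{Introduction}
By Torelli's theorem, a compact Riemann surface $X$ can be recovered from its
principally polarized Jacobian. For moduli spaces of vector bundles of higher
rank with fixed determinant, no polarization is needed. This is due to
Mumford-Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan-Ramanan \cite{NR}
if rank and degree are coprime, and to Kouvidakis-Pantev \cite{KP} for
arbitrary degree in genus $\geq 3$.

Biswas-Hoffmann \cite{BH} extended these results to principal bundles under a
connected reductive complex group $G$. For $d \in \pi_1(G)$, we write
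$\calM_G^d(X)$ for the coarse moduli space of those semistable principal
$G$--bundles over $X$ whose topological type is $d$. It is an irreducible
normal projective variety \cite{Ra}. The purpose of this note is to give a
simpler proof of their theorem.

\begin{theorem}[Biswas-Hoffmann] \label{mainthm}
Suppose $\calM_G^d(X) \cong \calM_{G'}^{d'}(X')$, where the compact connected
Riemann surfaces $X, X'$ have genus $\geq 3$, and the connected reductive
groups $G, G'$ are nonabelian. Then $X \cong X'$.
\end{theorem}

The proof in \cite{BH} identifies the strictly semistable locus by its
singularities, and extracts the polarized Jacobian from it. It ends with the
classical Torelli theorem or, if that locus is empty, with \cite{Ty, NR}.
The version for stacks of principal bundles in \cite{ABGM} is obtained by
reduction to the moduli space.

A second method, which goes back to \cite{KP}, uses the Hitchin map. It was
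developed by Hwang-Ramanan \cite{HR} and Biswas-G\'omez-Mu\~noz \cite{BGM}.
The work closest to ours is that of Fringuelli \cite[Theorem 4.3]{Fr}, who
carries it out for $G = G'$ almost simple, including most cases of genus $2$.
He determines the components of the discriminant in the Hitchin base and the
general fibers over them. Then he intersects the locus of nonabelian fibers
with the summand of highest weight in the base, and obtains the dual variety of
a pluricanonical model of $X$.

We borrow two ideas from these papers: the Hitchin map is determined by the
functions on the cotangent bundle, and a fiber containing a rational curve has
to lie over the discriminant. What we add is that three elementary facts then
suffice. The Hitchin base of $X$ contains a hypersurface $S$ which is
rationally dominated by $X \times \bbC^n$. Over a general point of $S$, the
Hitchin fiber is singular or contains an explicit rational curve, so $S$ lies
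in the discriminant for $X'$. Finally, every hypersurface in that discriminant
dominates $X'$. Hence $X$ dominates $X'$, and by symmetry the two are
isomorphic.

Thus we need no description of the singularities of the moduli space, of the
singular Hitchin fibers, or of the components of the discriminant. No other
Torelli theorem is used, and there is no distinction of cases for $G$, $d$ or
$X$. The one substantial input is the standard theory of the Hitchin map, which
the second method uses as well.

Section \ref{sec:lie} contains two lemmas on Lie algebras.
Section \ref{sec:hitchin} states what we use about the Hitchin map.
The three facts above are established in Section \ref{sec:disc}.
Section \ref{sec:proof} deduces Theorem \ref{mainthm}, in a form which also
covers the stronger result \cite[Theorem 4.1]{BH} about smooth loci.

\section{Some invariant polynomials} \label{sec:lie}
Let $G$ be a nonabelian connected reductive group over $\bbC$. We write its Lie
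algebra as $\frg = \frz \oplus \frs$, with $\frz$ central and $\frs$ semisimple
of rank $r \geq 1$. Let $\kappa$ be the Killing form of $\frg$. Choose a Cartan
subalgebra $\frt \subseteq \frs$, with root system $\Phi$. For
$\alpha \in \Phi$, put
\begin{equation*}
  \frt_{\alpha} := \{ s \in \frt: \alpha(s) = 0, \text{ and }
  \beta(s) \neq 0 \text{ for all roots } \beta \neq \pm \alpha \}.
\end{equation*}
By Chevalley's theorem, the invariant polynomials on $\frs$ are freely
generated by $r$ homogeneous ones, of degrees $m_1, \ldots, m_r \geq 2$.
Composed with the projection $\frg \to \frs$, they define a map
\begin{equation*}
  \chi: \frg \longrightarrow \bbC^r
\end{equation*}
whose restriction to $\frt$ is the quotient by the Weyl group. So there is a
unique polynomial $\delta$ on $\bbC^r$ with
\begin{equation} \label{eq:delta}
  \delta( \chi( s)) = \prod_{\beta \in \Phi} \beta( s)
  \qquad \text{for all } s \in \frt.
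\end{equation}

\begin{lemma} \label{lemma:smooth}
The differential $d\delta$ has no zero on $\chi( \frt_{\alpha})$, for any root
$\alpha$. The locus $\{\delta = 0, \, d\delta = 0\}$ has codimension $\geq 2$
in $\bbC^r$.
\end{lemma}
\begin{proof}
Let $s \in \frt_{\alpha}$. The reflection in $\alpha$ shows that
$\chi( s + t \alpha^{\vee})$ is an even function of $t \in \bbC$. If $d\delta$
vanished at $\chi(s)$, then $\delta( \chi( s + t \alpha^{\vee}))$ would
therefore be divisible by $t^4$. But it vanishes to order exactly $2$, by
\eqref{eq:delta}. The remaining zeros of $\delta$ lie in the images of the
subspaces $\ker \alpha \cap \ker \beta$ with $\beta \neq \pm \alpha$, which
have dimension $r-2$.
\end{proof}

From now on, $\alpha$ is a fixed root of maximal length.

\begin{lemma} \label{lemma:gradient}
Let $y \in \frg$ satisfy $\chi( y) \in \chi( \frt_{\alpha})$. Define
$e \in \frs$ by $\kappa( e, \cdot) = d( \delta \circ \chi)_y$.
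\begin{itemize}
 \item[i)] We have $[e, y] = 0$ and $(\ad e)^3 = 0$.
 \item[ii)] If $v \in \frg$ and $\kappa( e, v) = 0$, then $[e, [e, v]] = 0$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $y \in \frs$ and, after conjugation, that its semisimple part is
some $s \in \frt_{\alpha}$. Its nilpotent part lies in the centralizer
$\frt \oplus \frg_{\alpha} \oplus \frg_{-\alpha}$ of $s$. After a further
conjugation, we thus have $y \in s + \frg_{\alpha}$.

Given a root $\beta \neq -\alpha$, choose a Borel subalgebra of $\frs$
containing $\frt$, $\frg_{\alpha}$ and $\frg_{\beta}$. On this subalgebra,
$\delta \circ \chi$ depends only on the component in $\frt$. As the product
\eqref{eq:delta} is divisible by $\alpha^2$, the form
$d( \delta \circ \chi)_y$ vanishes on this subalgebra. So $e$ is orthogonal to
$\frt$ and to all $\frg_{\beta}$ with $\beta \neq -\alpha$, which means
\begin{equation*}
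  e \in \frg_{\alpha}.
\end{equation*}
In particular, $[e, y] = 0$. Since $\alpha$ has maximal length,
$\beta + 2\alpha$ is not a root for any root $\beta \neq -\alpha$. Hence
$(\ad e)^2$ vanishes on the hyperplane
$\frz \oplus \frt \oplus \bigoplus_{\beta \neq -\alpha} \frg_{\beta}$, and it
maps $\frg_{-\alpha}$ to $\frg_{\alpha}$. This hyperplane is the kernel of
$\kappa( e, \cdot)$ unless $e = 0$. The remaining claims follow.
\end{proof}

\section{The Hitchin map} \label{sec:hitchin}
Let $X$ be a compact connected Riemann surface of genus $g_X \geq 3$, viewed as
an algebraic curve, with canonical bundle $K$. Let
\begin{equation*}
  U \subseteq \calM_G^d( X)
\end{equation*}
be the locus of stable bundles $E$ whose automorphism group is the center of
$G$. It is open and smooth. Its cotangent bundle $T^*U$ parameterizes pairs
$(E, \varphi)$ with $[E] \in U$ and $\varphi \in H^0( X, \ad( E) \otimes K)$.
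The central component of $\varphi$, together with $\chi( \varphi)$, defines the
Hitchin map \cite{Hi}
\begin{equation*}
  h: T^*U \longrightarrow B := \big( H^0( X, K) \otimes \frz \big) \oplus
  \bigoplus_{i=1}^r H^0( X, K^{m_i}).
\end{equation*}
We put $N := \dim B$. Applying $\delta$ to the last $r$ components of $b \in B$
gives a section $\delta( b)$ of $K^{|\Phi|}$. The \emph{discriminant locus}
$\calD \subseteq B$ is the image of the closed subset
\begin{equation*}
  I := \{ (x, b) \in X \times B: \delta( b)
  \text{ vanishes to order $\geq 2$ at } x \}.
\end{equation*}
Its complement consists of the points with smooth cameral curve.

\begin{theorem}[Hitchin, Faltings] \label{thm:hitchin}
For every $d \in \pi_1( G)$, the following holds.
\begin{itemize}
 \item[i)] The complement of $U$ in $\calM_G^d( X)$ has codimension $\geq 2$.
 \item[ii)] The map $h^*: \calO( B) \to \calO( T^*U)$ on global regular
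  functions is an isomorphism.
 \item[iii)] Let $b \in B \setminus \calD$. Then $h$ is smooth along
  $h^{-1}( b)$, and each connected component of $h^{-1}( b)$ is an open subset
  of an abelian variety.
\end{itemize}
\end{theorem}

For these results, see \cite[Theorems II.6 and III.2, Corollary III.3]{Fa}.
Further accounts are \cite[Theorem 2.2.4]{BD} and \cite[Lemma 4.1]{Fr} for
(ii), and \cite{DG, DP} for (iii).

\begin{remark}
Part (ii) is often stated only for semisimple groups, but this implies the
general case. Let $\overline{U}$ be the analogue of $U$ for the quotient of $G$
by its connected center. Its inverse image $W \subseteq U$ is a principal
bundle over $\overline{U}$ under an abelian variety, and so is $T^*W$ over
$( H^0( X, K) \otimes \frz) \times T^*\overline{U}$. Hence all regular
functions on $T^*W$ come from $B$.
\end{remark}

By a \emph{chart}, we mean a non-empty affine open subset $X_0 \subseteq X$
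together with a regular function $z$ on it such that $dz$ trivializes $K$.
We write $\partial := d/dz$. In a chart, the last $r$ components of $b \in B$
form a map $X_0 \to \bbC^r$, denoted by $x \mapsto b( x)$. The equations of $I$
then read
\begin{equation} \label{eq:I}
  \delta( b( x)) = 0 \qquad\text{and}\qquad
  d\delta_{b( x)} \big( \partial b( x) \big) = 0.
\end{equation}

\begin{lemma} \label{lemma:jets}
For any point $x$, the values $b( x)$, $\partial b( x)$, $\partial^2 b( x)$ of
an element $b \in B$ can be prescribed arbitrarily. So can the values
$b( x_1)$, $b( x_2)$ for any two points $x_1 \neq x_2$.
\end{lemma}
\begin{proof}
If $D$ is a divisor of degree $\leq 3$, then $K^{m_i}( -D)$ has degree at least
$4g_X - 7 > 2g_X - 2$. Hence $H^1( X, K^{m_i}( -D)) = 0$.
\end{proof}

\section{The discriminant locus} \label{sec:disc}
We first relate $\calD$ to $X$ by means of the incidence variety $I$. A similar
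incidence variety for spectral curves appears in \cite[Section 4]{FH}.

\begin{proposition} \label{prop:toX}
Every irreducible hypersurface $S \subseteq B$ contained in $\calD$ admits a
dominant rational map to $X$.
\end{proposition}
\begin{proof}
By \eqref{eq:I} and Lemmas \ref{lemma:smooth} and \ref{lemma:jets}, all fibers
of $I \to X$ have dimension $\leq N-2$. Thus $\dim I \leq N-1$. So $S$ is an
irreducible component of $\calD$, and it is the image of an irreducible
component $\Stilde \subseteq I$ of dimension $N-1$, which has to dominate $X$.
It suffices to show that $\Stilde \to S$ is generically injective.

Let $b \in S$ be general, so that $\calD$ is smooth at $b$, and $\Stilde \to S$
is \'etale over $b$. For every point $(x, b) \in \Stilde$, we claim
\begin{equation*}
  B_x := \{ a \in B: a( x) = 0 \} \subseteq T_b S.
\end{equation*}
If $d\delta_{b( x)} = 0$, this holds because $b + B_x \subseteq \calD$ by
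\eqref{eq:I}. Otherwise, we differentiate the first equation in \eqref{eq:I}
along $\Stilde$. The variation of $x$ does not contribute, due to the second
equation. So the nonzero linear form $a \mapsto d\delta_{b( x)}( a( x))$ on $B$
vanishes on the hyperplane $T_b S$. Hence $T_b S$ is its kernel, which contains
$B_x$. This proves the claim.

Since $B_{x_1} + B_{x_2} = B$ for $x_1 \neq x_2$ by Lemma \ref{lemma:jets}, the
point $b$ has only one inverse image in $\Stilde$.
\end{proof}

Next we single out one hypersurface. Fix a chart $X_0$, and put
\begin{equation*}
  J := \big\{ (x, s, b) \in X_0 \times \frt_{\alpha} \times B:
  b( x) = \chi( s), \ d\delta_{\chi( s)}( \partial b( x)) = 0 \big\}.
\end{equation*}
Let $S_{\alpha} \subseteq B$ be the closure of the image of $J$.

\begin{proposition} \label{prop:fromX}
The variety $J$ is birational to $X \times \bbC^{N-2}$, and $S_{\alpha}$ is an
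irreducible hypersurface in $B$.
\end{proposition}
\begin{proof}
For fixed $(x, s)$, the equations of $J$ impose $r+1$ independent affine linear
conditions on $b$, by Lemmas \ref{lemma:smooth} and \ref{lemma:jets}. So $J$ is
a Zariski-locally trivial bundle of affine spaces of dimension $N-r-1$ over
$X_0 \times \frt_{\alpha}$. As $\frt_{\alpha}$ is open and dense in
$\ker \alpha \cong \bbC^{r-1}$, the first claim follows.

By the same two lemmas, we can choose $(x, s, b) \in J$ with $\partial^2 b( x)$
such that the second derivative of $\delta( b)$ at $x$ is nonzero. Then
$\delta( b)$ has only finitely many zeros, so the fiber of $J \to B$ over $b$
is finite. Hence $\dim S_{\alpha} = \dim J = N-1$.
\end{proof}

The rational curves in the next proposition are analogues of the Hecke curves
used in \cite{HR}. We do not need them to be complete, so stability causes no
difficulty.

\begin{proposition} \label{prop:curve}
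Let $(x, s, b) \in J$, and let $p = (E, \varphi) \in h^{-1}( b)$ be a point at
which $h$ is smooth. Then there are a Zariski-open subset
$0 \in A \subseteq \bbC$ and a nonconstant morphism $A \to h^{-1}( b)$ with
$0 \mapsto p$.
\end{proposition}
\begin{proof}
The bundle $E$ is Zariski-locally trivial \cite{DS}. Shrinking the chart and
adding a constant to $z$, we may assume that $E$ is trivialized over $X_0$, and
that $x$ is the only zero of $z$. Write $\varphi = \psi \, dz$ with
$\psi: X_0 \to \frg$, and let $e$ be given by Lemma \ref{lemma:gradient} for
$y = \psi( x)$. The chain rule yields
\begin{equation*}
  \kappa( e, \partial \psi( x)) = d\delta_{b( x)}( \partial b( x)) = 0.
\end{equation*}
So by that lemma, $[e, \psi]$ is divisible by $z$, and $[e, [e, \psi]]$ is
divisible by $z^2$. Therefore
\begin{equation*}
  \psi_t := \Ad \big( \exp( te/z) \big) \psi
  = \psi + \frac{t}{z} [e, \psi] + \frac{t^2}{2z^2} [e, [e, \psi]]
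\end{equation*}
is regular on $X_0$ for all $t \in \bbC$. We glue the restriction of
$(E, \varphi)$ to $X_1 := X \setminus \{x\}$ with the pair
$(X_0 \times G, \psi_t \, dz)$, using the transition function $\exp( te/z)$.
As $e$ is nilpotent, this gives an algebraic family $(E_t, \varphi_t)$ with
$(E_0, \varphi_0) = p$. The set $A := \{ t: [E_t] \in U \}$ is Zariski-open.
Nothing has changed over $X_1$, so we obtain a morphism $A \to h^{-1}( b)$.
We show that its derivative at $0$ is nonzero.

A tangent vector to $T^*U$ at $p$ is a first order deformation of
$(E, \varphi)$; cf.\ \cite{BR}. It is represented by a triple
$(\eta, \theta_0, \theta_1)$, where $\eta$ is a section of $\ad( E)$ over
$X_0 \cap X_1$, and $\theta_i$ is a section of $\ad( E) \otimes K$ over $X_i$,
such that
\begin{equation*}
  \theta_0 - \theta_1 = [\eta, \varphi].
\end{equation*}
It is zero if and only if $\eta = u_0 - u_1$ and $\theta_i = [u_i, \varphi]$
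for some sections $u_i$ of $\ad( E)$ over $X_i$.

The derivative of our family is $(e/z, [e/z, \varphi], 0)$. Suppose that it is
zero. Then we get a section $u_1$ over $X_1$ which commutes with $\varphi$ and
has polar part $-e/z$ at $x$. For an arbitrary tangent vector
$(\eta, \theta_0, \theta_1)$, the invariance of $\kappa$ gives
\begin{equation*}
  \kappa( u_1, \theta_0) - \kappa( u_1, \theta_1)
  = \kappa( u_1, [\eta, \varphi]) = 0.
\end{equation*}
So the meromorphic one-form $\kappa( u_1, \theta_0)$ on $X$ is regular outside
$x$. By the residue theorem, we conclude
\begin{equation*}
  \kappa \big( e, (\theta_0/dz)( x) \big) = 0.
\end{equation*}
By the definition of $e$, the left hand side is the derivative of $f \circ h$
along this tangent vector, where $f: B \to \bbC$ is the function
$a \mapsto \delta( a( x))$. Thus $d( f \circ h)_p = 0$. But $df_b \neq 0$ by
Lemmas \ref{lemma:smooth} and \ref{lemma:jets}, and $dh_p$ is surjective. This
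is a contradiction.
\end{proof}

\section{Comparing the two Riemann surfaces} \label{sec:proof}
We call a Zariski-open subset of a variety \emph{big} if its complement has
codimension $\geq 2$. The smooth locus of a normal variety is big. So the
following statement contains both Theorem \ref{mainthm} and
\cite[Theorem 4.1]{BH}.

\begin{theorem} \label{thm:main}
Consider compact connected Riemann surfaces $X, X'$ of genus $\geq 3$,
nonabelian connected reductive complex groups $G, G'$, and elements
$d \in \pi_1( G)$, $d' \in \pi_1( G')$. If some big open subset
$V \subseteq \calM_G^d( X)$ is isomorphic to a big open subset
$V' \subseteq \calM_{G'}^{d'}( X')$, then $X \cong X'$.
\end{theorem}

We denote by $U'$, $B'$, $h'$ and $\calD'$ the objects of Section
\ref{sec:hitchin} for $(X', G', d')$. The proof has three steps.

\subsection*{Step 1.}
We identify $V$ with $V'$. By Theorem \ref{thm:hitchin}.i, we may shrink $V$ so
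that it lies in both $U$ and $U'$, and is still big. Then $T^*V$ is big in the
smooth varieties $T^*U$ and $T^*U'$, so Theorem \ref{thm:hitchin}.ii gives
\begin{equation} \label{eq:functions}
  \calO( B) = \calO( T^*V) = \calO( B').
\end{equation}
This identifies the varieties $B$ and $B'$, in such a way that $h = h'$ on
$T^*V$.

The set $h( T^*V) \cap S_{\alpha}$ is dense in $S_{\alpha}$. To see this, let
$P \in \calO( B)$ be an irreducible equation of the hypersurface $S_{\alpha}$,
and let $Q \in \calO( B)$ vanish on this set. Then $Q$ vanishes at all zeros of
$P$ in $T^*V$, so $Q^n/P$ is regular on $T^*V$ for $n \gg 0$. By
\eqref{eq:functions}, $P$ divides $Q^n$ in $\calO( B)$. Hence $Q$ vanishes on
$S_{\alpha}$.

\subsection*{Step 2.}
We claim $S_{\alpha} \subseteq \calD'$. The image of $J$ contains a dense open
subset of $S_{\alpha}$, and $\calD'$ is closed. If the claim fails, then Step 1
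therefore provides points $(x, s, b) \in J$ and $p \in T^*V$ with
\begin{equation*}
  h( p) = b \notin \calD'.
\end{equation*}
Theorem \ref{thm:hitchin}.iii for $X'$ shows that $h = h'$ is smooth at $p$.
So Proposition \ref{prop:curve} yields a nonconstant morphism
$A \to h^{-1}( b)$ through $p$. After shrinking $A$, its image lies in $T^*V$,
and hence in $(h')^{-1}( b)$. Using Theorem \ref{thm:hitchin}.iii once more, we
get a nonconstant rational map from the line to an abelian variety. This is
impossible, so the claim holds.

\subsection*{Step 3.}
Now Proposition \ref{prop:fromX} for $X$, and Proposition \ref{prop:toX} for
$X'$, give dominant rational maps
\begin{equation*}
  X \times \bbC^{N-2} \dashrightarrow S_{\alpha} \dashrightarrow X'.
\end{equation*}
Every rational map from $\bbC^{N-2}$ to $X'$ is constant, as $X'$ has positive
genus. So the composition factors through a nonconstant morphism $X \to X'$.
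By symmetry, there is also a nonconstant morphism $X' \to X$. The resulting
endomorphism of $X$ has degree one by the Riemann-Hurwitz formula, since
$g_X \geq 2$. Hence $X \to X'$ is an isomorphism, and Theorem \ref{thm:main}
is proved. \qed

\begin{remark}
As in \cite{BH}, it is enough that $V$ and $V'$ are biholomorphic. Indeed,
meromorphic functions on a big open subset of a normal projective variety are
rational, by the theorems of Levi and Chow. So every biholomorphic map
$V \to V'$ is algebraic.
\end{remark}

\end{document}
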